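\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1ex}}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hExt}{\widehat{\operatorname{Ext}}{}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\cx}{\mathsf{cx}}
\DeclareMathOperator{\Gdim}{\mathsf{G-dim}}
\DeclareMathOperator{\Hdim}{\mathsf{H-dim}}
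\DeclareMathOperator{\rGdim}{\mathsf{red-G-dim}}
\DeclareMathOperator{\rHdim}{\mathsf{red-H-dim}}
\DeclareMathOperator{\rpd}{\mathsf{red-pd}}

\begin{document}

\title[Characterizations of local rings via reducing dimensions]{Short proofs of two characterizations of local rings via reducing dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} 13D05, 13D07, 13H10}
\thanks{\emph{Key words and phrases.} Gorenstein ring, complete intersection, reducing dimension, split extension, stable Betti number}

\begin{abstract}
Celikbas, Dey, Kobayashi, and Matsui proved that a local ring is Gorenstein as soon as its residue field lies in a resolving subcategory of modules of finite reducing Gorenstein dimension. We derive this theorem from a short splitting argument based on the depth lemma and the Auslander--Bridger formula, and we recover all eight conditions of its full form. We also reduce their characterization of complete intersections of codimension at most two to a single inequality between stable Betti numbers.
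\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\m,k)$ is a commutative Noetherian local ring of depth $t$. Modules are finitely generated, and subcategories are full and closed under isomorphisms.

By a theorem of Auslander and Bridger \cite{AB}, the ring $R$ is Gorenstein precisely when every $R$-module has finite Gorenstein dimension. Building on Bergh's reducible complexity \cite{Be}, Araya and Celikbas \cite{AC} defined the reducing Gorenstein dimension $\rGdim$ and the reducing projective dimension $\rpd$; see also \cite{AT,AHT}. These invariants can be finite when the classical ones are not. Nevertheless, Celikbas, Dey, Kobayashi, and Matsui showed that the Gorenstein property is still detected.

\begin{thm}[{\cite[Theorem 1.3]{CDKM}}]\label{main}
The following conditions on $R$ are equivalent.
\begin{enumerate}[\rm(i)]
\item $R$ is Gorenstein.
\item Every $R$-module has finite reducing Gorenstein dimension.
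\item Some resolving subcategory containing $k$ consists of modules of finite reducing Gorenstein dimension.
\end{enumerate}
\end{thm}

The proof of (iii)$\implies$(i) in \cite{CDKM} has three stages. The first is a theorem on resolving subcategories, applied to the modules that satisfy a Serre-type condition. The second uses localization and a criterion for higher torsionfreeness to show that, for $n\ge t$, every extension of $\Omega^nk$ by $R$ is a $(t+1)$-st syzygy. The third invokes a Gorenstein criterion of Dey and Takahashi \cite[Theorem 5.4]{DT}.

We show instead that these extensions split. A reducing sequence embeds such an extension in a module $K$ for which $K/R$ has finite Gorenstein dimension and depth at least $t$. Hence $R$ is a direct summand of $K$, and so of the extension. Thus $\Ext^{n+1}_R(k,R)=0$ for all $n\ge t$, and $R$ is Gorenstein. Serre conditions, localization, torsionfreeness, and the criterion of \cite{DT} are not needed.

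The full form of Theorem \ref{main}, namely \cite[Theorem 3.12]{CDKM}, has eight conditions, and we prove it as Theorem \ref{full}. We also give a short proof of the second characterization in \cite{CDKM}; its full form is Theorem \ref{ci}.

\begin{thm}[{\cite[Theorem 1.4]{CDKM}}]\label{main2}
For $c\in\{0,1,2\}$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $R$ is a complete intersection with $\codim R\le c$.
\item Every $R$-module has reducing projective dimension at most $c$.
\item $R$ is Gorenstein and $\rpd_R(k)\le c$.
\end{enumerate}
\end{thm}

Here the simplification comes from indexing Betti numbers by all of $\Z$. One inequality, together with the symmetry of the complete resolution of $k$, replaces the Krull--Schmidt arguments, the dualization of reducing sequences, the induction on $\dim R$, and the growth estimates of \cite[Section 4]{CDKM}.

Several ideas below come from earlier work. Testing on extensions of $\Omega^nk$ by $R$ is taken from \cite{CDKM,DT}; see also \cite{GT}. Embedding a module in the last term of a reducing sequence appears in the proof of \cite[Theorem 3.12]{CDKM}, and Lemma \ref{embed} is an elementary counterpart of \cite[Theorem 3.9]{CDKM}. Embeddings of $\Tr\Omega^tk$ in modules of finite projective dimension were studied by Takahashi, Yassemi, and Yoshino \cite{TYY}; Proposition \ref{transpose} shortens the use made of their method in \cite{CDKM}. The two-sided growth of complete resolutions is studied in \cite{AM,BJ}, and Theorem \ref{growth} is a version of the alternative ``$\cx M\le2$ or $\cx M^*\le2$'' found in \cite[Section 4]{CDKM}. No result of \cite{CDKM}, \cite{DT}, or \cite{TYY} is used in our proofs.

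Section \ref{defs} lists the definitions and standard facts that we need. Section \ref{gor} treats Gorenstein rings, and Section \ref{secci} treats complete intersections.

\section{Definitions and an example}\label{defs}

We put $(-)^*=\Hom_R(-,R)$. If $(F,\partial)$ is the minimal free resolution of $M$, then $\Omega^nM$ is the cokernel of $\partial_{n+1}\colon F_{n+1}\to F_n$, the Betti number $\beta_n(M)$ is the rank of $F_n$, and the transpose $\Tr M$ is the cokernel of $\partial_1^*$. A nonminimal presentation adds a free summand to $\Tr M$, which affects none of our arguments. A subcategory of $R$-modules is \emph{resolving} if it contains $R$ and is closed under extensions, direct summands, and kernels of surjections. Such a subcategory is closed under syzygies.

\begin{chunk}\label{red}
(\textbf{Reducing dimensions} \cite{AC,AT}) Let $\Hdim$ stand for $\pd$ or $\Gdim$. Then $\rHdim_R(M)$ is the infimum of the integers $r\ge0$ for which there are modules $K_0=M,K_1,\dots,K_r$ with $\Hdim_R(K_r)<\infty$ and exact sequences
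\[
0\to K_{i-1}^{\oplus a_i}\to K_i\to(\Omega^{n_i}K_{i-1})^{\oplus b_i}\to0\qquad(1\le i\le r),
\]
where $a_i,b_i\ge1$ and $n_i\ge0$. This is the convention of \cite{AT,CDKM}. Note that $\rGdim_R(M)\le\rpd_R(M)$.
\end{chunk}

\begin{chunk}\label{deep}
(\textbf{Deep modules}) A module is \emph{deep} if its depth is at least $t$; this includes the zero module. By the depth lemma, extensions and syzygies of deep modules are deep, and $\Omega^nN$ is deep for every module $N$ and every $n\ge t$.
\end{chunk}

\begin{chunk}\label{G}
(\textbf{Gorenstein dimension} \cite{AB}, \cite[Chapter 1]{Ch}) A module $G$ is \emph{totally reflexive} if it is reflexive and $\Ext_R^{>0}(G,R)=0=\Ext_R^{>0}(G^*,R)$. One writes $\Gdim_R(M)<\infty$ if $M$ has a finite resolution by totally reflexive modules.
\begin{enumerate}[\rm(a)]
\item The modules of finite Gorenstein dimension are closed under direct summands and cokernels of injections. If $R$ is Gorenstein, every module has finite Gorenstein dimension.
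\item By the Auslander--Bridger formula, a module is totally reflexive if and only if it is deep and has finite Gorenstein dimension.
\item A totally reflexive module embeds in a free module with totally reflexive cokernel.
\item A module of finite Gorenstein dimension embeds in a module of projective dimension at most $t$; see \cite[Lemma 2.17]{CFH}.
\end{enumerate}
Only (a) and (b) are needed for Theorem \ref{main}.
\end{chunk}

\begin{chunk}\label{inj}
(\textbf{Injective dimension}) Recall that $R$ is Gorenstein when $\id_R(R)<\infty$, that is, when $\Ext^i_R(k,R)=0$ for all $i\gg0$ \cite[3.1.14]{BH}. The additional conditions in Theorem \ref{full} call for two more classical facts, both of which are also used in \cite{CDKM}.
\begin{enumerate}[\rm(a)]
\item If $\id_R(M)<\infty$ and $C$ is deep, then $\Ext^1_R(C,M)=0$; see \cite[3.1.24]{BH}.
\item If $\Ext_R^j(k,R)=0$ for one $j>t$, then $R$ is Gorenstein; see \cite[Theorem 1.1]{FFGR} or \cite{Ro}.
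\end{enumerate}
We recall the standard argument for (b). After completing, $R$ has a dualizing complex. Suitably shifted, its minimal free resolution $P$ satisfies $\operatorname{rank}P_i=\dim_k\Ext^i_R(k,R)$. If $P_j=0$, then $P=P_{<j}\oplus P_{>j}$ as complexes. The endomorphism ring of $P$ in the derived category is the local ring $R$, so one of these two minimal complexes is zero. Since $P_t\ne0$, it is $P_{>j}$.
\end{chunk}

\begin{chunk}\label{cx}
(\textbf{Complexity}) The \emph{complexity} $\cx_R(M)$ is the infimum of the integers $c\ge0$ with $\beta_i(M)=O(i^{c-1})$. It is zero exactly when $\pd_R(M)<\infty$.
\begin{enumerate}[\rm(a)]
\item If $\cx_R(k)<\infty$, then $R$ is a complete intersection and $\codim R=\cx_R(k)$. This is due to Gulliksen and Tate; see \cite[Section 8.1]{Av}.
\item Let $R$ be a complete intersection. Then $\cx_R(M)\le\codim R$ for every $M$ \cite[5.6]{AGP}. If $\cx_R(M)>0$, there is an exact sequence $0\to M\to K\to\Omega^nM\to0$ with $n\ge0$ and $\cx_R(K)<\cx_R(M)$ \cite[Proposition 2.2]{Be}.
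\end{enumerate}
\end{chunk}

\begin{chunk}\label{tate}
(\textbf{Stable Betti numbers} \cite{AM}) Suppose that $R$ is Gorenstein. Every module $M$ has a \emph{complete resolution}, that is, an exact complex $T$ of finite free modules that agrees in high degrees with a free resolution of $M$. The dual $T^*$ is exact as well, since $\id_R(R)<\infty$. The Tate cohomology $\hExt^i_R(M,k)=\mathrm{H}^i(\Hom_R(T,k))$ does not depend on $T$, and we put
\[
\hb_i(M)=\dim_k\hExt^i_R(M,k)\qquad(i\in\Z).
\]
Tate cohomology is additive, vanishes when $\pd_R(M)<\infty$, and turns short exact sequences into long exact sequences indexed by $\Z$. In particular, $\hb_i(\Omega^nM)=\hb_{i+n}(M)$.
\end{chunk}

The next example explains why one has to test on modules other than $k$.

\begin{eg}[cf.\ \cite{AC}]
Suppose that $\m^2=0$ and $e=\dim_k\m\ge2$. Then $R$ is not Gorenstein, while the exact sequence $0\to k^{\oplus e}\to R\to k\to0$ gives $\rGdim_R(k)\le\rpd_R(k)\le1$.
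\end{eg}

\section{Testing the Gorenstein property via split extensions}\label{gor}

We begin by reading a reducing sequence as a chain of submodules.

\begin{lem}\label{embed}
If $\rGdim_R(M)<\infty$, then $M$ is a submodule of a module $K$ with $\Gdim_R(K)<\infty$. If $M$ is deep, then $K$ can be chosen so that $K/M$ is deep.
\end{lem}

\begin{proof}
Take $K_0,\dots,K_r$ as in \ref{red}, and identify $K_{i-1}$ with the first summand of $K_{i-1}^{\oplus a_i}\subseteq K_i$. This gives a chain $M=K_0\subseteq\dots\subseteq K_r=:K$ and exact sequences
\[
0\to K_{i-1}^{\oplus(a_i-1)}\to K_i/K_{i-1}\to(\Omega^{n_i}K_{i-1})^{\oplus b_i}\to0 .
\]
By \ref{deep}, if $K_{i-1}$ is deep, then so are $K_i/K_{i-1}$ and $K_i$. Hence, if $M$ is deep, then every factor of the chain is deep, and so is $K/M$.
\end{proof}

The key step is to apply the Auslander--Bridger formula to the quotient of $K$ by a copy of $R$ inside $M$.

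\begin{prop}\label{split}
An exact sequence $0\to R\to M\to N\to0$ splits whenever $N$ is deep and $\rGdim_R(M)<\infty$.
\end{prop}

\begin{proof}
The module $M$ is deep. Choose $K\supseteq M\supseteq R$ as in Lemma \ref{embed}. The exact sequence
\[
0\to N\to K/R\to K/M\to0
\]
shows that $K/R$ is deep. It has finite Gorenstein dimension because $K$ and $R$ do. So $K/R$ is totally reflexive by \ref{G}(b), and $\Ext^1_R(K/R,R)=0$. Therefore the inclusion $R\subseteq K$ has a retraction $K\to R$, whose restriction to $M$ splits the given sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\implies$(ii) holds by \ref{G}(a), and (ii)$\implies$(iii) is trivial. Let $\X$ be a subcategory as in (iii), and let $n\ge t$. In any exact sequence $0\to R\to M\to\Omega^nk\to0$, the module $M$ lies in $\X$ and $\Omega^nk$ is deep, so the sequence splits by Proposition \ref{split}. Thus $\Ext_R^{n+1}(k,R)\cong\Ext^1_R(\Omega^nk,R)=0$ for all $n\ge t$, and $R$ is Gorenstein.
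\end{proof}

One condition in the full theorem involves transposes. It follows from a direct computation on a free resolution.

\begin{prop}\label{transpose}
Let $N$ be a module and let $n\ge t$. If $\rGdim_R(\Tr\Omega^nN)<\infty$, then $\Ext_R^{n+1}(N,R)=0$.
\end{prop}

\begin{proof}
Let $(F,\partial)$ be the minimal free resolution of $N$. By Lemma \ref{embed} and \ref{G}(d), the module $\Tr\Omega^nN=F_{n+1}^*/\im\partial_{n+1}^*$ embeds in a module $H$ with $\pd_R(H)\le t$. So there is a map $f\colon F_{n+1}^*\to H$ with $\ker f=\im\partial_{n+1}^*$. This map is a cycle of degree $n+1$ in the complex $\Hom_R(F^*,H)\cong F\otimes_RH$. As $\Tor^R_{n+1}(N,H)=0$, it is a boundary: $f=g\circ\partial_{n+2}^*$ for some $g\colon F_{n+2}^*\to H$. Hence $\ker\partial_{n+2}^*\subseteq\ker f=\im\partial_{n+1}^*$, which is the assertion.
\end{proof}

We can now prove \cite[Theorem 3.12]{CDKM}. In (vi) we make explicit the requirement $M\neq0$, which is tacit there.

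\begin{thm}\label{full}
The following conditions on $R$ are equivalent.
\begin{enumerate}[\rm(i)]
\item $R$ is Gorenstein.
\item $\rGdim_R$ is finite on all $R$-modules.
\item $\rGdim_R$ is finite on a resolving subcategory that contains $\Omega^nk$ for some $n\ge0$.
\item $\rGdim_R$ is finite on an extension-closed subcategory that contains $R$ and $\Omega^nk$ for some $n\ge t$.
\item For some $n\ge t$, every exact sequence $0\to R\to M\to\Omega^nk\to0$ has $\rGdim_R(M)<\infty$.
\item Some nonzero deep module $M$ satisfies $\id_R(M)<\infty$ and $\rGdim_R(M)<\infty$.
\item $\rGdim_R(M)<\infty$ whenever there are $m,n\ge1$ with $\Omega^mM\cong\Omega^nk$.
\item $\rGdim_R(\Tr\Omega^nk)<\infty$ for some $n\ge t$.
\end{enumerate}
\end{thm}

\begin{proof}
By \ref{G}(a), condition (i) implies all the others; for (vi) take $M=R$. The implications (ii)$\implies$(iii)$\implies$(iv)$\implies$(v) follow from the definitions.

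(vii)$\implies$(v): Given an exact sequence $0\to R\to M\to\Omega^tk\to0$, the horseshoe lemma shows that $\Omega^{t+1}k$ is the direct sum of $\Omega M$ and a free module. Hence $\Omega^2M\cong\Omega^{t+2}k$, and (vii) applies to $M$.

(v)$\implies$(i) and (viii)$\implies$(i): We have $\Ext^{n+1}_R(k,R)=0$, by Proposition \ref{split} in the first case and by Proposition \ref{transpose} in the second. So $R$ is Gorenstein by \ref{inj}(b).

(vi)$\implies$(i): By \ref{inj}(a), every embedding of $M$ with deep cokernel splits. Applied to the embedding of Lemma \ref{embed}, this gives $\Gdim_R(M)<\infty$, so $M$ is totally reflexive. We finish as in \cite{CDKM}: the embedding of \ref{G}(c) splits too, so $M$ is a nonzero free module of finite injective dimension.
\end{proof}

\section{Testing the complete intersection property via stable Betti numbers}\label{secci}

Our aim in this section is the following result, \cite[Theorem 4.1]{CDKM}, which includes Theorem \ref{main2}.

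\begin{thm}\label{ci}
For $c\in\{0,1,2\}$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $R$ is a complete intersection with $\codim R\le c$.
\item $\rpd_R(M)\le c$ for all $R$-modules $M$.
\item $R$ is Gorenstein and $\rpd_R(k)\le c$.
\item $\rpd_R(\Tr\Omega^nk)\le c$ for some $n\ge t$.
\end{enumerate}
\end{thm}

When $R$ is Gorenstein, we call the sequences $(\hb_i(M))_{i\ge1}$ and $(\hb_{-i}(M))_{i\ge1}$ the two \emph{tails} of $M$. The main ingredient is the next bound, which is proved at the end of the section.

\begin{thm}\label{growth}
Let $R$ be Gorenstein and let $c\in\{0,1,2\}$. If $\rpd_R(M)\le c$, then at least one tail of $M$ is $O(i^{c-1})$.
\end{thm}

For the modules in Theorem \ref{ci}(iii) and (iv), it does not matter which tail this is. The reason is the known symmetry of the complete resolution of $k$ (cf.\ \cite{AM}), whose proof we include.

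\begin{lem}\label{symmetry}
Let $R$ be Gorenstein, and let $M$ be $k$ or $\Tr\Omega^nk$ with $n\ge t$. Then each tail of $M$ eventually agrees with a shift of the sequence $(\beta_i(k))$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $k$. As $R$ is Gorenstein, the only cohomology of $F^*$ is a copy of $k$ in cohomological degree $t$. So there is a quasi-isomorphism $F\to\Sigma^tF^*$, where $(\Sigma^tF^*)_i=F_{t-i}^*$. Its mapping cone, shifted by one, is an exact complex $T$ with
\[
T_i=F_i\oplus F_{t-1-i}^* .
\]
This complex agrees with $F$ in degrees $\ge t$, so it is a complete resolution of $k$. In negative degrees it agrees with a shift of $F^*$. Since $F$ is minimal, $\hb_i(k)=\beta_i(k)$ and $\hb_{-i}(k)=\beta_{i+t-1}(k)$ for $i\gg0$.

For $n\ge t$, the module $\Tr\Omega^nk$ is the cokernel of $T_n^*\to T_{n+1}^*$. A shift of $T^*$ is therefore a complete resolution of it, and $\hb_i(\Tr\Omega^nk)=\hb_{n+1-i}(k)$ for all $i\in\Z$.
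\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
The known implication (i)$\implies$(ii) follows by applying \ref{cx}(b) at most $c$ times. Since $\rGdim_R\le\rpd_R$, Theorem \ref{full} shows that each of (ii) and (iv) forces $R$ to be Gorenstein. In particular (ii) implies (iii), and it trivially implies (iv).

Now assume (iii) or (iv). Then $R$ is Gorenstein, so Theorem \ref{growth} and Lemma \ref{symmetry} give $\beta_i(k)=O(i^{c-1})$. By \ref{cx}(a), condition (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Put $x_i=\hb_i(M)$. If $\pd_R(M)<\infty$, then every $x_i$ is zero; this covers $c=0$. Otherwise there is an exact sequence $0\to M^{\oplus a}\to K\to(\Omega^nM)^{\oplus b}\to0$ with $a,b\ge1$, $n\ge0$, and $\rpd_R(K)\le c-1$. With $p=n+1$, it induces exact sequences
\[
\hExt_R^i(K,k)\to\hExt_R^i(M,k)^{\oplus a}\to\hExt_R^{i+p}(M,k)^{\oplus b}\to\hExt_R^{i+1}(K,k).
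\]
Consequently,
\begin{equation}\label{ineq}
|ax_i-bx_{i+p}|\le\hb_i(K)+\hb_{i+1}(K)\qquad\text{for all }i\in\Z.
\end{equation}

Suppose $c=1$. We show that $(x_i)$ is bounded on all of $\Z$. The right side of \eqref{ineq} vanishes, so $x_{i+jp}=(a/b)^jx_i$ for all $i,j\in\Z$. If $a=b$, then $(x_i)$ is periodic. If $a\ne b$, then the integers $(a/b)^jx_i$ tend to zero as $j\to\infty$ or as $j\to-\infty$, which forces $x_i=0$ for every $i$.

Suppose $c=2$. As $\rpd_R(K)\le1$, what we have proved so far bounds the right side of \eqref{ineq} by a constant $C$ independent of $i\in\Z$. If $a\le b$, then $x_{i+p}\le x_i+C$ for all $i$, so $x_i=O(i)$ as $i\to\infty$. If $a>b$, then $x_i\le x_{i+p}+C$ for all $i$, so $x_{-i}=O(i)$ as $i\to\infty$.
\end{proof}

\end{document}
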